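\documentclass[11pt]{amsart}
\usepackage[left=3.5cm,top=3.5cm,right=3.5cm,bottom=3.5cm]{geometry}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathcal{P}}
\def\KK{\mathcal{K}}
\def\Mq{\mathcal{M}_{1,q}}
\def\1{\mathbf{1}}
\def\norm#1{\|#1\|}
\def\ilsk#1#2{\langle #1 , #2\rangle}

\begin{document}

\title[A short proof of asymptotic stability]{A short proof of asymptotic
stability in a model of phenotypic evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{phenotypic evolution, random mating, Wasserstein distance,
successive approximations, asymptotic stability}
\subjclass[2020]{Primary 47J35; Secondary 34G20, 47H10, 92D15}

\begin{abstract}
We give a short proof of the theorem of Rudnicki and Zwole\'nski on the
convergence of trait distributions in a randomly mating hermaphroditic
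population. We show that the successive approximations of a solution converge
uniformly on the closed half-line $[0,\infty]$. The solution, the stationary
measure and the convergence of the former to the latter are thus obtained from
a single fixed point.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the long-time behavior of phenotypic traits in a
hermaphroditic population, where any two individuals can become the parents of
a new one. Suppose that partners are chosen at random and that the size of the
population has settled. Then the distribution $\mu_t$ of the trait obeys the
equation $\mu_t'+\mu_t=\PP\mu_t$, where $\PP\mu$ is the distribution of the
trait of an offspring whose parents are drawn independently from $\mu$.

Rudnicki and Zwole\'nski \cite{RZ} derived this equation from an individual
based model. Their main theorem gives conditions under which all solutions with
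a given mean converge, in the Wasserstein distance, to one stationary measure.
A particular case of the equation is the Tjon--Wu version of the Boltzmann
equation, whose stability had been studied by Lasota and Traple \cite{LT}.
The proof in \cite{RZ} rests on an existence theorem and on the fact that $\PP$
strictly decreases distances. This property is transferred to the solutions by
one Gronwall estimate, and a second one bounds their higher moments. Then the
$\omega$-limit sets are shown to be single points, and finally solutions without
higher moments are approximated by those having them. Zwole\'nski \cite{Z}
adapted this scheme to two-sex populations. For collisions of a random number
of particles, Gacki and Stettner \cite{GS} also work with the semigroup of
solutions and its compact trajectories.

Our aim is to prove the theorem of \cite{RZ}, with the same assumptions and
conclusions, without studying the semigroup. We keep the inequality for $\PP$
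(Lemma~\ref{l:strict}), whose proof is a condensed form of the computation in
\cite[Lemmas 2 and 3]{RZ}. The rest is replaced by two observations. First,
every initial measure, even one with no moment of order greater than one, lies
in a compact convex set invariant under $\PP$ (Lemma~\ref{l:set}). Second, on
such a set the usual Picard iteration converges uniformly on $[0,\infty]$
(Lemma~\ref{l:picard}). Hence the solution has a limit at infinity by its very
construction. No moment estimates along solutions, comparison of orbits or
$\omega$-limit sets are needed.

The tools behind Lemma~\ref{l:picard} are classical. Maps which strictly
decrease distances on compact sets were studied by Edelstein \cite{E}, and the
argument with shrinking diameters is the one known from Browder's fixed point
theorem \cite{Br}. Proving stability by a fixed point in a space of functions
with prescribed behavior at infinity is the method of the book \cite{Bu}. The
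invariance of closed convex sets under the variation of constants formula is
used for kinetic equations, e.g., in \cite{BCG}. We do not claim the statement
of Lemma~\ref{l:picard} as new, since the convergence in it also follows from the
much deeper estimate of Baillon and Bruck \cite{BB} for nonexpansive maps. Our
contribution is the way in which these ideas are combined with
Lemma~\ref{l:set}. None of the results just mentioned is assumed below.

The paper is organized as follows. Section~\ref{s:model} describes the equation
and its solutions. In Section~\ref{s:as} we state and prove the theorem and give
an example. The last section lists some by-products of the proof.

\section{Macroscopic model}
\label{s:model}
\subsection{Inheritance of traits}
Traits belong to a closed, possibly unbounded, interval $F\subset\R$ with
nonempty interior. Parents with traits $x,y$ have an offspring whose trait is
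distributed according to a Borel probability measure $K(x,y,\cdot)$ on $F$. As
in \cite{RZ}, we assume throughout that $K(x,y,A)$ is measurable and symmetric
in $(x,y)$ for each Borel set $A$, and that
\begin{equation}
\label{mean}
\int_F |z|\,K(x,y,dz)\le c_1+c_2|x|+c_3|y|,\qquad
\int_F z\,K(x,y,dz)=\frac{x+y}{2}
\end{equation}
with some constants $c_1,c_2,c_3$. For a probability measure $\mu$ on $F$ we put
\[
\PP\mu=\int_F\int_F K(x,y,\cdot)\,\mu(dx)\,\mu(dy).
\]
The symmetry of $K$ gives
\begin{equation}
\label{polar}
\PP\mu-\PP\nu=\int_F\int_F K(x,y,\cdot)\,(\mu-\nu)(dx)\,(\mu+\nu)(dy).
\end{equation}
For $\alpha\ge1$ and $q\in F$, let $\mathcal M_{\alpha,q}$ be the set of
probability measures on $F$ with mean $q$ and finite absolute moment of order
$\alpha$. By (\ref{mean}), the operator $\PP$ maps $\Mq$ into itself.

\subsection{Solutions in the space of measures}
\label{ss:sol}
A \textit{solution} of the equation
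\begin{equation}
\label{eq}
\mu_t'+\mu_t=\PP\mu_t,\qquad t\ge0,
\end{equation}
is a curve of probability measures which is continuously differentiable in the
total variation norm and satisfies (\ref{eq}). By (\ref{polar}) we have
$\norm{\PP\mu-\PP\nu}_{TV}\le2\norm{\mu-\nu}_{TV}$. Thus (\ref{eq}) is an
ordinary differential equation with a Lipschitz right-hand side, and it has at
most one solution with a given initial value.

Write $\ilsk{\mu}{f}=\int_F f\,d\mu$. A curve of probability measures is a
solution as soon as
\begin{equation}
\label{weak}
e^t\ilsk{\mu_t}{f}=\ilsk{\mu_0}{f}+\int_0^t e^{s}\ilsk{\PP\mu_s}{f}\,ds
\end{equation}
for all $t\ge0$ and all bounded Lipschitz functions $f$. Indeed, the monotone
class theorem extends (\ref{weak}) to bounded Borel functions. It follows that
$\mu_t$, and hence $\PP\mu_t$, is continuous in the total variation norm, and
differentiation gives (\ref{eq}).

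\section{Asymptotic stability}
\label{s:as}
\subsection{Wasserstein distance}
Fix $q\in F$. We equip $\Mq$ with the \textit{Wasserstein distance}
$d(\mu,\nu)=\sup\ilsk{\mu-\nu}{f}$, where $f$ runs over the $1$-Lipschitz
functions on $F$. The probability measures on $F$ with finite first moment form
a complete space in this metric \cite[Theorem 6.18]{Vi}, and so does the closed
subset $\Mq$.

For $\mu\in\Mq$ let
\[
G_\mu(a)=\mu(\{x\colon x\le a\})-\1_{\{q\le a\}},\qquad a\in F.
\]
Then $\int_F|G_\mu(a)|\,da=\int_F|x-q|\,\mu(dx)<\infty$. If $g$ is locally
absolutely continuous on $F$, then
$g(x)=g(q)-\int_F g'(a)(\1_{\{x\le a\}}-\1_{\{q\le a\}})\,da$. For fixed $a$ the
expression in parentheses does not change sign, so Fubini's theorem yields
\begin{equation}
\label{parts}
\ilsk{\mu}{g}=g(q)-\int_F g'(a)G_\mu(a)\,da
\qquad\textrm{whenever $g'G_\mu\in L^1(F)$.}
\end{equation}
Taking $g(x)=x$, and then all $1$-Lipschitz functions $g$, we get
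\begin{equation}
\label{L1}
\int_F G_\mu(a)\,da=0,\qquad d(\mu,\nu)=\norm{G_\mu-G_\nu}_{L^1}.
\end{equation}
The second formula is well known \cite{Va}. Since the map $\mu\mapsto G_\mu$ is
affine, we may regard $\Mq$ as a closed convex subset of $L^1(F)$.

\subsection{Theorem on asymptotic stability}
Let $\KK(x,y,z)=K(x,y,F\cap(-\infty,z])$. This function is jointly measurable,
being measurable in $(x,y)$ and right-continuous in $z$. The following result is
Theorem~3 of \cite{RZ}.

\begin{thm}
\label{th}
Let $q\in F$ and assume that

\noindent {\rm(i)} the function $x\mapsto\KK(x,y,z)$ is absolutely continuous
for all $y,z\in F$, and
\[
\int_F\Big|\frac{\partial\KK}{\partial x}(a,y,z)
-\frac{\partial\KK}{\partial x}(b,y,z)\Big|\,dz<1
\qquad\textrm{for all $a,b,y\in F$,}
\]
{\rm(ii)} for some $\alpha>1$, $L<1$ and $C\ge0$ we have
\[
\int_F|x|^\alpha\,\PP\mu(dx)\le C+L\int_F|x|^\alpha\,\mu(dx)
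\qquad\textrm{for all $\mu\in\mathcal M_{\alpha,q}$.}
\]
Then $\PP$ has exactly one fixed point $\mu^*$ in $\Mq$. For each $\mu_0\in\Mq$,
equation $(\ref{eq})$ has exactly one solution starting from $\mu_0$. This
solution takes values in $\Mq$, and $d(\mu_t,\mu^*)\to0$ as $t\to\infty$.
\end{thm}

The proof consists of three lemmas.

\begin{lem}
\label{l:strict}
If {\rm(i)} holds, then $d(\PP\mu,\PP\nu)<d(\mu,\nu)$ for all distinct
$\mu,\nu\in\Mq$.
\end{lem}
\begin{proof}
Let $\Phi=G_\mu-G_\nu$. By (\ref{L1}), its positive and negative parts $\Phi^+$
and $\Phi^-$ have the same integral $c=d(\mu,\nu)/2>0$. Fix $y\in F$ and put
\[
k(a,z)=\frac{\partial\KK}{\partial x}(a,y,z),\qquad
H_y(z)=\int_F\KK(x,y,z)\,(\mu-\nu)(dx).
\]
For a fixed $b\in F$, condition (i) shows that
$|k(a,z)-k(b,z)|\,(|G_\mu(a)|+|G_\nu(a)|)$ is integrable in $(a,z)$. Hence for
almost every $z$ we can apply (\ref{parts}) to $g=\KK(\cdot,y,z)$ and to both
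measures, which gives
\[
H_y(z)=-\int_F k(a,z)\Phi(a)\,da
=\frac1c\int_F\int_F\big(k(b,z)-k(a,z)\big)\Phi^+(a)\Phi^-(b)\,da\,db.
\]
Integrating the absolute value over $z$ and using (i), we obtain
$\norm{H_y}_{L^1}<c$. Now (\ref{polar}) and (\ref{L1}) imply
\[
d(\PP\mu,\PP\nu)\le\int_F\norm{H_y}_{L^1}\,(\mu+\nu)(dy)<2c=d(\mu,\nu).
\qedhere
\]
\end{proof}

\begin{lem}
\label{l:set}
If {\rm(i)} and {\rm(ii)} hold, then every $\mu_0\in\Mq$ belongs to a compact
convex set $S\subset\Mq$ such that $\PP(S)\subset S$.
\end{lem}
\begin{proof}
We may assume that $L\ge0$. For $m\ge m_0=\max\{C/(1-L),|q|^\alpha\}$ let
\[
B_m=\Big\{\mu\in\Mq\colon \int_F|x|^\alpha\,\mu(dx)\le m\Big\}.
\]
This set is convex, contains $\delta_q$, and $\PP(B_m)\subset B_m$ by (ii). For
$\mu\in B_m$ we have $|G_\mu|\le1$, and $|G_\mu(a)|\le m|a|^{-\alpha}$ if
$|a|>|q|$. Thus $B_m$ is totally bounded, by Helly's selection theorem and
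dominated convergence.

Moving the mass of $\mu_0$ in $\{|x|>R\}$ to its barycenter, we obtain a measure
in $\Mq$ with bounded support, whose distance from $\mu_0$ is at most
$2\int_{|x|>R}|x|\,\mu_0(dx)$. Therefore $r_m=d(\mu_0,B_m)\to0$ as $m\to\infty$.
Define
\[
S=\{\mu\in\Mq\colon d(\mu,B_m)\le r_m\ \textrm{ for all $m\ge m_0$}\}.
\]
Then $\mu_0\in S$. Each function $d(\cdot,B_m)$ is continuous and convex, and
$d(\PP\mu,B_m)\le d(\mu,B_m)$ by Lemma~\ref{l:strict} and the invariance of
$B_m$. Hence $S$ is closed, convex and invariant. Since $r_m\to0$ and the sets
$B_m$ are totally bounded, $S$ is totally bounded, and so it is compact.
\end{proof}

In the next lemma $[0,\infty]$ is the compactified half-line. A continuous
function on it is thus a continuous function on $[0,\infty)$ together with its
limit at infinity.

\begin{lem}
\label{l:picard}
Let $S$ be a compact convex subset of a Banach space, and let $P\colon S\to S$
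satisfy $\norm{Px-Py}<\norm{x-y}$ for $x\ne y$. Then for every $x_0\in S$ there
is a continuous function $u\colon[0,\infty]\to S$ such that
$u(\infty)=Pu(\infty)$ and
\begin{equation}
\label{duhamel}
u(t)=e^{-t}x_0+\int_0^t e^{-s}Pu(t-s)\,ds\qquad\textrm{for $0\le t<\infty$.}
\end{equation}
\end{lem}
\begin{proof}
The space $X=C([0,\infty],S)$ with the supremum metric is complete and bounded.
For $u\in X$ let $(\Lambda u)(t)$ be the right-hand side of (\ref{duhamel}), and
let $(\Lambda u)(\infty)=Pu(\infty)$. Every value of $\Lambda u$ is an average of
points of $S$, and $\Lambda u$ is continuous on $[0,\infty]$ by dominated
convergence. Thus $\Lambda$ maps $X$ into itself, and clearly
\begin{equation}
\label{sup}
\sup_t\norm{(\Lambda u)(t)-(\Lambda v)(t)}\le\sup_t\norm{Pu(t)-Pv(t)}.
\end{equation}

The sets $\Lambda^n(X)$ decrease, so their diameters $D_n$ decrease to some
$D\ge0$. Let $(x_n,y_n)$, $n\ge1$, maximize $\norm{Px-Py}$ over the compact set
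of pairs $x,y\in S$ with $\norm{x-y}\le D_n$. By (\ref{sup}) we have
$D_{n+1}\le\norm{Px_n-Py_n}$. A limit point $(x,y)$ of these pairs satisfies
\[
\norm{x-y}\le D\le\norm{Px-Py}.
\]
This forces $x=y$, and hence $D=0$. Consequently, for any $v\in X$ the sequence
$\Lambda^nv$ is Cauchy. Since $\Lambda$ is continuous by (\ref{sup}), the limit
$u$ of this sequence satisfies $\Lambda u=u$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th}$]
Given $\mu_0\in\Mq$, take the set $S$ from Lemma~\ref{l:set} and regard it as a
subset of $L^1(F)$. By Lemma~\ref{l:strict} we can apply Lemma~\ref{l:picard}
with $P=\PP$ and $x_0=\mu_0$. We obtain a curve $\mu_t\in S$ which satisfies
(\ref{duhamel}) and converges to a fixed point $\mu^*\in S$ of $\PP$. For a
Lipschitz function $f$, formula (\ref{parts}) shows that $\ilsk{\mu}{f}$ is a
continuous affine function of $G_\mu$. Hence (\ref{duhamel}) implies
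(\ref{weak}), and by Section~\ref{ss:sol} the curve $\mu_t$ is the unique
solution of (\ref{eq}) starting from $\mu_0$. By Lemma~\ref{l:strict}, $\PP$ has
at most one fixed point in $\Mq$, so $\mu^*$ does not depend on $\mu_0$.
\end{proof}

\subsection{Example}
Under the assumptions of Theorem~\ref{th}, the operator $\PP$ need not have a
Lipschitz constant smaller than one. Thus Lemmas~\ref{l:set} and \ref{l:picard}
cannot be replaced by a direct use of the Banach principle in $(\Mq,d)$.

\begin{example}
Consider the model with additive noise from \cite{RZ}. Here $F=\R$ and the trait
of an offspring is $(x+y)/2+Z$, where $Z$ has a positive density $h$, mean zero
and finite variance. We have
$\frac{\partial\KK}{\partial x}(x,y,z)=-\frac12h(z-\frac{x+y}2)$, so (i) follows
from the positivity of $h$. Condition (ii) holds with $\alpha=2$, $L=\frac12$ and
$C=\E Z^2+\frac12q^2$. Let $q=0$ and
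$\nu=(1-\varepsilon)\delta_0+\frac\varepsilon2(\delta_{-R}+\delta_R)$. Then
$d(\nu,\delta_0)=\varepsilon R$, while the test function $f(z)=|z|$ and Jensen's
inequality give
\[
d(\PP\nu,\PP\delta_0)\ge\varepsilon(1-\varepsilon)R-\E|Z|.
\]
The ratio of these distances tends to one as $\varepsilon\to0$ and
$\varepsilon R\to\infty$.
\end{example}

\section{Conclusion}
\label{s:conclusion}
We obtained the solution of (\ref{eq}) and its limit as one fixed point in a
space of curves on $[0,\infty]$. The proof gives a little more than
Theorem~\ref{th}. The successive approximations started from the constant curve
$\mu_0$ converge to the solution uniformly in time. Their values at $t=\infty$
are $\PP^n\mu_0$, so in the model with non-overlapping generations we also have
$d(\PP^n\mu_0,\mu^*)\to0$.

Moreover, Lemma~\ref{l:picard} uses only that the weights in (\ref{duhamel}) are
nonnegative and have total mass one. Therefore, for any probability density $w$
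on $(0,\infty)$ and any $\mu_0\in\Mq$, the same proof produces a solution of the
renewal equation
\[
\mu_t=\Big(\int_t^\infty w(s)\,ds\Big)\mu_0+\int_0^t w(s)\,\PP\mu_{t-s}\,ds
\]
which converges to $\mu^*$, although this equation does not in general define a
semigroup on $\Mq$. The case of assortative mating raised in \cite{RZ} is not
covered by our argument, because we have no analogue of Lemma~\ref{l:strict} for
it.

\begin{thebibliography}{99}

\bibitem{BB} J.-B. Baillon, R. E. Bruck, \textit{The rate of asymptotic
regularity is $O(1/\sqrt n)$}, in: Theory and Applications of Nonlinear
Operators of Accretive and Monotone Type, Lecture Notes in Pure and Appl. Math.
178, Dekker, New York, 1996, 51--81.

\bibitem{BCG} A. V. Bobylev, C. Cercignani, I. M. Gamba, \textit{On the
self-similar asymptotics for generalized non-linear kinetic Maxwell models},
arXiv:math-ph/0608035.

\bibitem{Br} F. E. Browder, \textit{On the convergence of successive
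approximations for nonlinear functional equations}, Indag. Math. 30 (1968),
27--35.

\bibitem{Bu} T. A. Burton, \textit{Stability by Fixed Point Theory for
Functional Differential Equations}, Dover, Mineola, 2006.

\bibitem{E} M. Edelstein, \textit{On fixed and periodic points under contractive
mappings}, J. London Math. Soc. 37 (1962), 74--79.

\bibitem{GS} H. Gacki, {\L}. Stettner, \textit{Stability of measure solutions to
a generalized Boltzmann equation with collisions of a random number of
particles}, arXiv:2205.14658.

\bibitem{LT} A. Lasota, J. Traple, \textit{An application of the
Kantorovich--Rubinstein maximum principle in the theory of the Tjon--Wu
equation}, J. Differential Equations 159 (1999), 578--596.

\bibitem{RZ} R. Rudnicki, P. Zwole\'nski, \textit{Model of phenotypic evolution
in hermaphroditic populations}, J. Math. Biol. 70 (2015), 1295--1321;
arXiv:1309.3243. Statements are numbered here as in the arXiv version.

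\bibitem{Va} S. S. Vallender, \textit{Calculation of the Wasserstein distance
between probability distributions on the line}, Theory Probab. Appl. 18 (1974),
784--786.

\bibitem{Vi} C. Villani, \textit{Optimal Transport: Old and New}, Springer,
Berlin, 2009.

\bibitem{Z} P. Zwole\'nski, \textit{Trait evolution in two-sex populations},
arXiv:1408.5587.

\end{thebibliography}

\end{document}
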